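\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{slod}{$\lambda$-lemma [S\l{}odkowski]}
\newtheorem*{main}{Classification Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\hC}{\hat{\mathbb C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Parameter spaces for the $\lambda$-lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all complex manifolds with finitely generated fundamental group over which the $\lambda$-lemma holds: they are those whose bounded holomorphic functions come from a plane domain. The $\lambda$-lemma fails over every bounded domain in $\C^n$, $n\ge2$, and over every bordered Riemann surface with a handle.

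Nous d\'eterminons les vari\'et\'es complexes \`a groupe fondamental de type fini sur lesquelles le $\lambda$-lemme est vrai: ce sont celles dont les fonctions holomorphes born\'ees proviennent d'un domaine plan.
\end{abstract}

\maketitle

\section{Introduction}

In a holomorphic motion, the points of a set $E\subset\hC$ move holomorphically with a parameter $x$ in a complex manifold $X$, and never collide. The notion comes from the dynamics of rational maps \cite{MSS,L}, and most of its uses rest on the possibility of extending a motion to a larger set. After the partial results of Sullivan \& Thurston \cite{ST} and Bers \& Royden \cite{BR}, the extension problem over the unit disk $\Delta$ was solved in \cite{Sl}.

\begin{slod}
Every holomorphic motion over $\Delta$ of a subset of $\hC$ is the restriction of a holomorphic motion of $\hC$ over $\Delta$.
\end{slod}

Other proofs are due to Astala and Martin \cite{AM}, Chirka \cite{Ch}, and Bedford and Firsova \cite{BF}. We ask which manifolds can take the place of the disk.

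It is known that some contractible manifolds of higher dimension cannot. This holds for Teichm\"uller spaces, by Earle--Kra \cite{EK} and Hubbard \cite{Hu}, and for an explicit domain in $\C^2$ \cite{EM}. When $X$ is not simply connected there is also a topological obstruction, the monodromy of the motion \cite{BJMS}, which winding numbers alone do not detect \cite{Sh,J}. We therefore say that {\bf the $\lambda$-lemma holds over $X$} if every holomorphic motion over $X$ with trivial monodromy extends to $\hC$. We say that {\bf the finite $\lambda$-lemma holds over $X$} if every such motion of a finite set extends to any one additional point.

\begin{main}
Let $X$ be a connected complex manifold with finitely generated fundamental group. The following are equivalent.
\begin{enumerate}
\item The $\lambda$-lemma holds over $X$.
\item The finite $\lambda$-lemma holds over $X$.
\item Either all bounded holomorphic functions on $X$ are constant, or there is a holomorphic map $\pi$ of $X$ onto a domain $U\subset\C$ such that $H^\infty(X)=\{h\circ\pi:\ h\in H^\infty(U)\}$.
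\end{enumerate}
The implications $(3)\Rightarrow(1)\Rightarrow(2)$ hold without any assumption on the fundamental group.
\end{main}

If $X$ is simply connected, $\pi$ lifts to the universal cover of $U$. So among simply connected manifolds the $\lambda$-lemma holds only where it is trivial or is pulled back from the disk. The two main steps in the proof do not use the hypothesis on the fundamental group.

\begin{theorem}\label{te:rank}
Suppose that a connected complex manifold $X$ has bounded holomorphic functions $h_1,h_2$ with $dh_1\wedge dh_2\not\equiv0$. Then the finite $\lambda$-lemma fails over $X$. In particular, it fails over every bounded domain in $\C^n$, $n\geq2$.
\end{theorem}

\begin{theorem}\label{te:genus}
Let $X$ be a Riemann surface of finite genus with a nonconstant bounded holomorphic function. If the genus is zero, the $\lambda$-lemma holds over $X$. If the genus is positive, the finite $\lambda$-lemma fails over $X$.
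\end{theorem}

Theorem \ref{te:genus} contradicts \cite[Theorems C and D]{JM} and \cite[Theorem I]{Sh}, which state that trivial monodromy is sufficient for extension over every hyperbolic Riemann surface. The proof in \cite{JM} applies Chirka's integral operator on the universal cover. It takes for granted that a deck transformation carries a fixed point of the operator to a fixed point, but the Cauchy transform has no such equivariance. Chirka's method does work for plane domains, and we use it for them.

One case of the general problem is not settled here: that of manifolds with infinitely generated fundamental group whose bounded holomorphic functions come from a surface of infinite genus. Theorem \ref{te:handle} covers only some of these.

The proofs in \cite{Sl,BF} obtain the leaves of a motion by solving a boundary value problem. We argue in the opposite direction. We write down one motion of a Jordan curve, which is pinched as the parameter tends to the boundary. A leaf that stays inside the curve must nearly solve a linear Riemann--Hilbert problem. We test this against the dual measures of the Carath\'eodory extremal problem, and find that it leaves no room for a second variable or for a handle. The duality goes back to Garabedian \cite{Ga} and Ahlfors \cite{Ah}. The different behavior of its extremal functions on nonplanar surfaces was studied in \cite{Go,Ya}.

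Section \ref{sec:background} recalls monodromy and dual measures. Section \ref{sec:finite} reduces the problem to finite sets and treats plane domains. The pinched curve is constructed in Section \ref{sec:pinch}, and the resulting $L^2$ estimates are proved in Section \ref{sec:estimates}. We prove Theorem \ref{te:rank} in Section \ref{sec:rank}, Theorem \ref{te:genus} in Section \ref{sec:handles}, and the Classification Theorem in Section \ref{sec:proof}.

\section{Background}\label{sec:background}

Throughout, $X$ is a connected complex manifold and $A=H^\infty(X)$ is its algebra of bounded holomorphic functions.

\subsection{Holomorphic motion and monodromy}

A {\it holomorphic motion} of $E\subset\hC$ over $X$, with base point $x_0$, is a map $f:X\times E\to\hC$ that is holomorphic in the first variable, is injective in the second, and satisfies $f(x_0,z)=z$. Any base point is allowed. The maps $f(\cdot,z)$ are the {\it leaves}. We assume that $0,1,\infty$ belong to $E$ and do not move. This can be arranged by a holomorphic family of M\"obius transformations.

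Let $\mathcal M_n$ be the space of $n$-tuples of distinct points of $\C\setminus\{0,1\}$. Its universal cover $\mathcal T_n$ is the Teichm\"uller space of the sphere with $n+3$ punctures \cite{Nag}. Hence $\mathcal T_n$ is diffeomorphic to $\mathbb R^{2n}$ and biholomorphic to a bounded domain in $\C^n$ (see \cite{Teich}). Any $n$ leaves other than $0,1,\infty$ define a holomorphic map $X\to\mathcal M_n$. The motion has {\it trivial monodromy} if all these maps lift to $\mathcal T_n$. This is automatic when $X$ is simply connected, and it is necessary for the existence of an extension to $\hC$ (see \cite{BJMS}).

\subsection{Extremal functions and dual measures}

For $p=(x,v)$ with $v\in T_xX$, put
$$L_ph=dh_x(v),\qquad c(p)=\sup\{|L_ph|:\ h\in A,\ |h|\le1\}.$$
By the Cauchy estimates, the Carath\'eodory metric $c$ is continuous. Suppose that $c(p)>0$. By Montel's theorem there is an {\it extremal function}, that is, $g_p\in A$ with $|g_p|<1$ and $L_pg_p=c(p)$. It vanishes at $x$, since otherwise an automorphism of $\Delta$ would increase its derivative.

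Let $X^*$ be the Stone--\v{C}ech compactification of $X$. Bounded continuous functions, and the weak inequalities between them, extend to $X^*$. By the Hahn--Banach theorem there is a complex measure $k$ on $X^*$ of total variation $c(p)$ with $\int h\,dk=L_ph$ for all $h\in A$. The set $\mathcal K_p$ of these measures is convex and weak-$*$ compact. Since $\int g_p\,dk=c(p)$, we have $k=c(p)\bar g_p\rho$, where $\rho$ is a probability measure supported on $\{|g_p|=1\}\subset X^*\setminus X$. Thus
\begin{equation}\label{eq:dual}
L_ph=c(p)\int \bar g_p\,h\,d\rho\qquad(h\in A).
\end{equation}
We call any probability measure satisfying (\ref{eq:dual}) a {\it dual measure} for $p$. Taking $h=g_p$ shows that $|g_p|=1$ on its support. For every $g\in A$ with $|g|\le1$ it follows that
\begin{equation}\label{eq:defect}
\int\left(|g-g_p|^2+1-|g|^2\right)d\rho=2\,\frac{c(p)-\Re L_pg}{c(p)}.
\end{equation}

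\section{Finite $\lambda$-lemma and plane domains}\label{sec:finite}

The following reduction is standard (compare \cite{BF,BJMS}).

\begin{lemma}\label{lem:finite}
Let $f$ be a holomorphic motion of $E$ over $X$, and let $Z\subset\hC\setminus E$. Suppose that for every finite set $E'$ with $\{0,1,\infty\}\subset E'\subset E$, and every relatively compact domain $X'\ni x_0$, the restriction of $f$ to $X'\times E'$ extends to a motion of $E'\cup Z$ over $X'$. Then $f$ extends to a motion of $E\cup Z$ over $X$.
\end{lemma}

\begin{proof}
The pairs $(E',X')$ form a directed set. Choose an extension for each pair, and an ultrafilter containing the tails of the directed set. The leaves through a point $z\in Z$ omit $0,1,\infty$, so they form a normal family and converge locally uniformly along the ultrafilter. Distinct leaves of the limit differ at $x_0$. By Hurwitz's theorem they differ everywhere.
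\end{proof}

The proof of the next theorem is Chirka's argument \cite{Ch}. The monodromy is used only to extend the leaves smoothly.

\begin{theorem}\label{te:plane}
The $\lambda$-lemma holds over every domain $U\subset\hC$.
\end{theorem}

\begin{proof}
We may assume that the base point is $\infty$. By Lemma \ref{lem:finite}, it is enough to extend a motion of a finite set over a relatively compact domain $U'\subset U$ containing $\infty$.

Lift the motion to a map $U\to\mathcal T_n\cong\mathbb R^{2n}$. Multiply this map by a smooth function with compact support in $U$ that equals $1$ on $U'$, and project back to $\mathcal M_n$. Together with the constants $0$ and $1$, this gives smooth functions $\phi_j:\hC\to\C$ with disjoint graphs that agree with the finite leaves on $U'$. Let $\chi$ be a smooth function on $\C$ with $\chi(0)=1$, supported so near $0$ that $\chi(\phi_i-\phi_j)\equiv0$ for $i\ne j$. Put
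$$\Psi(\lambda,w)=\sum_j\chi\big(w-\phi_j(\lambda)\big)\,\frac{\partial\phi_j}{\partial\bar\lambda}(\lambda).$$
This function is bounded, is uniformly Lipschitz in $w$, and vanishes for $\lambda\in U'$.

Let $\mathcal C$ denote the Cauchy transform. It maps bounded sets of functions supported in $\hC\setminus U'$ to relatively compact subsets of $C(\hC)$. By Schauder's theorem, for each $z\in\C$ the equation $w=z+\mathcal C[\Psi(\cdot,w)]$ has a solution $w\in C(\hC)$. The solution is holomorphic on $U'$, and $w(\infty)=z$. Each $\phi_j$ is such a solution.

If $w_1,w_2$ are solutions for $z_1,z_2$, then $\partial(w_1-w_2)/\partial\bar\lambda=q\,(w_1-w_2)$, where $q$ is bounded and vanishes on $U'$. So $(w_1-w_2)e^{-\mathcal Cq}$ is holomorphic on $\hC$, and equals $z_1-z_2$. Hence the solutions are unique and have disjoint graphs. Their restrictions to $U'$ form the required motion.
\end{proof}

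\begin{proof}[Proof of $(3)\Rightarrow(1)\Rightarrow(2)$ in the Classification Theorem]
Assume (3), and consider a motion of a finite set with trivial monodromy. Its lift $X\to\mathcal T_n\subset\C^n$ has bounded components. So the lift is constant or factors through a holomorphic map $U\to\mathcal T_n$. In the first case the extension is trivial. In the second, we extend over $U$ by Theorem \ref{te:plane} and pull back by $\pi$. Lemma \ref{lem:finite} now gives (1). Clearly (1) implies (2).
\end{proof}

\section{Trapping a leaf inside a pinched curve}\label{sec:pinch}

\begin{definition}
We say that $X$ has the {\bf reflection property} if there are constants $C,\delta>0$ for which the following holds. Let $x_0\in X$ and $g,y\in A$, with $|g|<1$, $g(x_0)=0$ and $|y|\le\delta$. Then there are $a,b\in A$, vanishing at $x_0$ and bounded by $3$, such that the functions
$$R=\bar gy+a-g\bar b,\qquad m=\left(|a|^2+|b|^2\right)^{1/2}$$
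satisfy, at every point of $X$,
\begin{align}
|R|&\le C\left(m^2+|y|^2+1-|g|^2\right),\label{eq:R1}\\
|R|&\le \tfrac12m+C\left(|y|+1-|g|^2\right).\label{eq:R2}
\end{align}
\end{definition}

Thus, on the set $|g|=1$ and up to second order, $y/g+a$ is the reflection $g\bar b$ of a holomorphic function.

\begin{theorem}\label{te:reflection}
If the finite $\lambda$-lemma holds over $X$, then $X$ has the reflection property.
\end{theorem}

Let $\gamma>0$ be a small constant. For complex numbers $g,y$ with $|g|<1$ and $|y|\le\gamma/10$, put
$$F_{g,y}(z)=z+\frac{(1-\gamma)g}{z}-\frac{\gamma g^2}{z^3}+y\left(\frac2{z^2}+\frac g{z^4}\right).$$
As $|g|\to1$, two arcs of the curve $F_{g,y}(\partial\Delta)$ become tangent at the point $-y/g$. In the next two lemmas the implied constants are absolute. In particular, they do not depend on $\gamma$.

\begin{lemma}\label{lem:injective}
If $\gamma$ is small enough, $F=F_{g,y}$ is injective on $\partial\Delta$.
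\end{lemma}

\begin{proof}
For distinct $z,z'\in\partial\Delta$, put
$$\sigma=\frac1z+\frac1{z'},\qquad\omega=\frac1{zz'},\qquad P=g\omega,\qquad\eta=y\omega\sigma.$$
Then $\sigma^2=\omega|\sigma|^2$ and $|\eta|\le\gamma/5$. We compute
\begin{align*}
\frac{F(z)-F(z')}{z-z'}&=1-\omega\Big[(1-\gamma)g-\gamma g^2(\sigma^2-\omega)+y\sigma\big(2+g(\sigma^2-2\omega)\big)\Big]\\
&=(1-P)(1+\gamma P-2\eta)+|\sigma|^2P(\gamma P-\eta).
\end{align*}
If this vanishes, then $P=1+O(\gamma)$, and consequently
$$1-P=-|\sigma|^2\,\frac{P(\gamma P-\eta)}{1+\gamma P-2\eta}=-|\sigma|^2\big(\gamma-\eta+O(\gamma^2)\big).$$
For small $\gamma$ the right side has real part $\le0$. This is impossible, because $|P|<1$.
\end{proof}

\begin{lemma}\label{lem:neck}
Suppose that $F(\partial\Delta)$ has winding number $1$ around $w$, and put $u=w+\bar gy$. Then $|w|\le3$ and
$$|u-g\bar u|\le C_0\min\left(\gamma,|u|^2\right)+C_0\left(1-|g|^2\right),$$
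where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
The point $w$ lies in the convex hull of $F(\partial\Delta)$, so $|w|\le3$. On $\partial\Delta$ we have $F(z)=z+g\bar z+O(\gamma)$. The real-linear map $w\mapsto w-g\bar w$ sends $z+g\bar z$ to $(1-|g|^2)z$. Hence $|u-g\bar u|\le1-|g|^2+O(\gamma)$.

It remains to prove that $|u-g\bar u|=O(|u|^2+1-|g|^2)$. Since $u$ is bounded, we may assume that $|u|$ and $1-|g|^2$ are smaller than an absolute constant of our choice. Put $W=w+y/g$, so that $W=u+O(1-|g|^2)$. Let $s^2=g$ and $z_\pm=\pm is$. Substitution gives
$$F(z_\pm)=-y/g,\qquad F'(z_\pm)=2+2\gamma.$$
The derivative $F''$ is bounded on disks of fixed size around $z_\pm$. So, for each sign, the equation $F(z)=w$ has a solution
$$z=z_\pm+\frac{W}{2+2\gamma}+O(|W|^2).$$
The only pole of $F$ in $|z|\geq1$ is a simple pole at $\infty$. By the argument principle, $F\ne w$ there. Therefore
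$$1>|z|\ge|s|+\frac{\Re(W\bar z_\pm)}{(2+2\gamma)|s|}-O(|W|^2).$$
Using both signs, we get $\Im(W\bar s)=O(|W|^2+1-|g|^2)$. Since $2is\Im(W\bar s)=|g|W-g\bar W$, the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{te:reflection}]
Fix $\gamma$ so small that Lemma \ref{lem:injective} applies and $C_0\sqrt\gamma\le1/2$. Put $\delta=\gamma/10$, and let $g,y,x_0$ be as in the definition.

By Lemma \ref{lem:injective}, the curves $F_{g(x),y(x)}(\partial\Delta)$, together with $\infty$, move holomorphically over $X$. We normalize this motion by affine maps. Its monodromy is trivial, because it is pulled back from the simply connected set $\Delta\times\{|y|\le\delta\}$. At $x_0$ the curve is parametrized by $z+2y(x_0)z^{-2}$, so it winds once around $0$. By the finite $\lambda$-lemma and Lemma \ref{lem:finite}, the motion extends to this point.

Undoing the normalization, we obtain a holomorphic function $w_1$ on $X$ with $w_1(x_0)=0$ that never meets the moving curve. The winding number around $w_1$ stays equal to $1$. So Lemma \ref{lem:neck} applies to $u_1=w_1+\bar gy$ at every point of $X$. Replacing $y$ by $iy$, we obtain $w_2$ and $u_2=w_2+i\bar gy$ in the same way.

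Put $a=(w_1-iw_2)/2$ and $b=(w_1+iw_2)/2$. Then
$$2R=(u_1-g\bar u_1)-i(u_2-g\bar u_2),\qquad 2m^2=|w_1|^2+|w_2|^2.$$
Lemma \ref{lem:neck} gives (\ref{eq:R1}). It also gives (\ref{eq:R2}), since $C_0\min(\gamma,|u|^2)\le|u|/2$ and $|w_1|+|w_2|\le2m$.
\end{proof}

\section{Estimates for dual measures}\label{sec:estimates}

In this section $X$ has the reflection property.

\subsection{A priori estimate}

\begin{lemma}\label{lem:apriori}
Let $g,y,a,b,R,m$ be as in the reflection property. Let $g_p$ and $\rho$ be an extremal function and a dual measure for some $p=(x,v)$ with $c(p)>0$. Put
$$\theta^2=|a(x)|^2+|b(x)|^2+\int\left(|y|^2+|g-g_p|^2+1-|g|^2\right)d\rho.$$
Then $\int(m^2+|R|)\,d\rho\le C_1\theta^2$, where $C_1$ depends only on $C$.
\end{lemma}

\begin{proof}
Norms are taken in $L^2(\rho)$. We have $|a-g_p\bar b|\le|R|+|y|+3|g-g_p|$. So (\ref{eq:R2}) gives
$$\|a-g_p\bar b\|\le\tfrac12\|m\|+O(\theta).$$
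On the other hand, $\|a-g_p\bar b\|^2=\|m\|^2-2\Re\int\bar g_p\,ab\,d\rho$. By (\ref{eq:dual}) and the Leibniz rule,
$$\left|\int\bar g_p\,ab\,d\rho\right|=\frac{|a(x)L_pb+b(x)L_pa|}{c(p)}\le|a(x)|\,\|b\|+|b(x)|\,\|a\|\le\theta\|m\|.$$
Thus $\|m\|^2\le(\frac12\|m\|+O(\theta))^2+2\theta\|m\|$, and so $\|m\|=O(\theta)$. The bound for $R$ follows from (\ref{eq:R1}).
\end{proof}

\subsection{The Hardy space of a dual measure}\label{sec:hardy}

Fix $p=(x_0,v)$ with $c(p)=1$, an extremal function $g$, and a dual measure $\rho$. Let $A_0=\{h\in A:h(x_0)=0\}$, and let $M$ be the closure of $A_0$ in $L^2(\rho)$. On $L^2(\rho)$ define an antilinear isometric involution and a symmetric bilinear form by
$$Jf=g\bar f,\qquad B(f_1,f_2)=\int\bar g f_1f_2\,d\rho=\langle f_1,Jf_2\rangle.$$
For $h_1,h_2\in A_0$ we have $B(h_1,h_2)=L_p(h_1h_2)=0$. So $M$ and $JM$ are orthogonal, and
$$N=M\oplus JM$$
is a closed subspace. It contains $A$, because $1=Jg$. We note two consequences.
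\begin{enumerate}
\item[(i)] If $f\in N$ and $B(f,h)=0$ for all $h\in A_0$, then $f$ is orthogonal to $JM$, so $f\in M$.
\item[(ii)] Every bounded linear functional on $M$ has the form $B(e,\cdot)$ with $e\in JM$.
\end{enumerate}

\begin{theorem}\label{te:invariance}
The space $N$ is invariant under multiplication by $g$ and by $\bar g$.
\end{theorem}

\begin{proof}
Let $y\in A$. For small $t>0$, apply the reflection property to $g$ and $ty$, and call the results $a_t,b_t,R_t$. In Lemma \ref{lem:apriori} we take $g_p=g$, so that $\theta=t\|y\|_{L^2(\rho)}$. Thus $a_t/t$ and $b_t/t$ are bounded in $M$, and $R_t/t\to0$ in $L^1(\rho)$. Passing to weak limits along a sequence $t\to0$, we get $\bar gy+a-Jb=0$ with $a,b\in M$.

Hence $\bar gM\subset N$. Also $\bar gJM=J(gM)\subset JM$. So $\bar gN\subset N$, and $gN=J(\bar gN)\subset N$.
\end{proof}

\section{Two independent functions}\label{sec:rank}

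Theorem \ref{te:rank} follows from Theorem \ref{te:reflection} and the next result.

\begin{theorem}\label{te:rank2}
If $X$ has the reflection property, then $dh_1\wedge dh_2\equiv0$ for all $h_1,h_2\in A$.
\end{theorem}

Suppose not. Then there is a two-dimensional complex submanifold $Y$ of an open subset of $X$ on which $h_1,h_2$ are coordinates. We identify $TY$ with an open subset of $\C^4$. The function $c$, which is still the Carath\'eodory metric of $X$, is positive on the nonzero vectors in $TY$. We need Lemmas \ref{lem:touch} and \ref{lem:carry} to reach a contradiction.

\subsection{Choice of the base point}

\begin{lemma}\label{lem:touch}
There are $p_0=(x_0,v_0)\in TY$ with $c(p_0)=1$ and an extremal function $g$ for $p_0$ such that
$$c(p)-\Re L_pg=O(|p-p_0|^2)\qquad(p\in TY,\ p\to p_0).$$
\end{lemma}

\begin{proof}
Take a closed ball in $TY$, with center $p_*$, that misses the zero section. For large $K$, the function $c(p)-K|p-p_*|^2$ attains its maximum over the ball at an interior point $p_0$. So near $p_0$ there is a smooth function $\phi\ge c$ with $\phi(p_0)=c(p_0)$.

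Let $g$ be extremal for $p_0$. The smooth function $\phi(p)-\Re L_pg$ is nonnegative and vanishes at $p_0$, so it is $O(|p-p_0|^2)$. This proves the estimate. Since $c$ is homogeneous in $v$, we can rescale $v_0$ to get $c(p_0)=1$.
\end{proof}

After an affine change of the coordinates $h_1,h_2$, we have coordinates $(z_1,z_2)$ on $Y$ in which
$$x_0=0,\qquad v_0=\partial_1,\qquad \partial_1g(0)=1,\qquad\partial_2g(0)=0.$$
The coordinate $z_2$ is the restriction of a function $y_0\in A$.

\subsection{Bounded derivatives}

\begin{lemma}\label{lem:carry}
There is a dual measure $\rho$ for $p_0$ such that the functionals $h\mapsto\partial_1^2h(0)$ and $h\mapsto\partial_2h(0)$ on $A$ are bounded in the norm of $L^2(\rho)$.
\end{lemma}

\begin{proof}
The dual measures form a convex set, so it is enough to treat each functional separately and take the average of the two measures. Each functional has the form
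$$\ell(h)=\frac{d}{d\tau}\Big|_{\tau=0}L_{p_0+\tau\xi}\,h,$$
where $\xi=(\partial_1,0)$ moves the point and $\xi=(0,\partial_2)$ moves the vector.

For small $\epsilon>0$ and $j=1,\dots,4$, put $p_j=(x_j,v_j)=p_0+i^j\epsilon\xi$. Choose extremal functions $g_j$ and dual measures $\rho_j$ for these points. By (\ref{eq:defect}) and Lemma \ref{lem:touch},
\begin{equation}\label{eq:close}
\int\left(|g-g_j|^2+1-|g|^2\right)d\rho_j=O(\epsilon^2).
\end{equation}
Let $\rho$ be a weak-$*$ cluster point of $\frac14\sum\rho_j$ as $\epsilon\to0$. By (\ref{eq:dual}) and (\ref{eq:close}), $\int\bar gh\,d\rho=L_{p_0}h$ for all $h\in A$. So $\rho$ is a dual measure for $p_0$.

Fix $h\in A$ and $\nu>\|h\|_{L^2(\rho)}$. There are arbitrarily small $\epsilon$ for which $\int|h|^2d\rho_j\le4\nu^2$ for all $j$. Choose one so small that $y=\epsilon h/\nu$ satisfies $|y|\le\delta$, and apply the reflection property to $g$ and $y$. From now on the implied constants do not depend on $h$, $\nu$ or $\epsilon$.

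The functions $a,b$ are bounded by $3$ and vanish at $x_0$, so they are $O(\epsilon)$ at $x_j$. Lemma \ref{lem:apriori} and (\ref{eq:close}) now give
\begin{equation}\label{eq:small}
\int\left(|a|^2+|b|^2+|R|\right)d\rho_j=O(\epsilon^2).
\end{equation}
Put $f=y+ga$. Then
$$f=g^2\bar b+gR+(1-|g|^2)y.$$
Multiply by $\bar g_j$ and integrate against $\rho_j$. The last two terms contribute $O(\epsilon^2)$. On the support of $\rho_j$ we have $|\bar g_jg^2-g_j|\le2|g-g_j|$. By (\ref{eq:close}), (\ref{eq:small}) and the Cauchy--Schwarz inequality, the first term contributes $\int g_j\bar b\,d\rho_j+O(\epsilon^2)$. So (\ref{eq:dual}) yields
$$L_{p_j}f=\overline{L_{p_j}b}+O(\epsilon^2).$$

Now multiply by $i^{-j}/4$ and sum over $j$. The functions $\tau\mapsto L_{p_0+\tau\xi}f$ and $\tau\mapsto L_{p_0+\tau\xi}b$ are holomorphic and uniformly bounded near $0$. Their Taylor expansions give
$$\frac14\sum_ji^{-j}L_{p_j}f=\epsilon\,\ell(f)+O(\epsilon^5),\qquad\frac14\sum_ji^{j}L_{p_j}b=O(\epsilon^3).$$
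Therefore $\ell(f)=O(\epsilon)$.

Finally, $\ell(ga)=O(\epsilon)$. Indeed, $\partial_2(ga)(0)=0$, while
$$\partial_1^2(ga)(0)=2L_{p_0}a=2L_{p_1}a+O(\epsilon)=O(\epsilon)$$
by (\ref{eq:dual}) and (\ref{eq:small}). So $\ell(y)=O(\epsilon)$, that is, $\ell(h)=O(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{te:rank2}]
We use the notation of Section \ref{sec:hardy} for $p_0$, $g$ and the measure $\rho$ of Lemma \ref{lem:carry}. Put $Dh=\partial_2h(0)$ and $Qh=\frac12\partial_1^2h(0)$. For $h,h'\in A_0$,
\begin{equation}\label{eq:leibniz}
D(hh')=0,\qquad Q(hh')=\partial_1h(0)\,\partial_1h'(0).
\end{equation}
The functionals $D$ and $Q$ extend continuously to $M$. By (ii) they are represented by elements $e_D,e_Q\in JM$. For $h\in A_0$, (\ref{eq:leibniz}) gives
$$B(ge_D,h)=D(gh)=0,\qquad B(ge_Q,h)=Q(gh)=\partial_1h(0)=B(1,h).$$
By Theorem \ref{te:invariance}, $ge_D$ and $ge_Q-1$ lie in $N$. By (i), they lie in $M$.

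The function $y_0\in A_0$ satisfies $\partial_1y_0(0)=0$ and $Dy_0=1$. By (\ref{eq:leibniz}) and continuity, both $D$ and $Q$ vanish on $y_0M$. We now compute one integral in two ways:
\begin{align*}
\int y_0e_De_Q\,d\rho&=B(e_Q,\,y_0\,ge_D)=Q(y_0\,ge_D)=0,\\
\int y_0e_De_Q\,d\rho&=B(e_D,\,y_0\,ge_Q)=Dy_0+D\big(y_0(ge_Q-1)\big)=1.
\end{align*}
This is a contradiction.
\end{proof}

\section{Handles}\label{sec:handles}

In this section $X$ is a Riemann surface with a nonconstant bounded holomorphic function $h_0$. A {\it pole function} at $z\in X$ is a meromorphic function on $X$ that has a simple pole at $z$, has no other pole, and is bounded outside a compact set.

\begin{theorem}\label{te:handle}
Suppose that there is a domain $\Omega\subset X$ of positive genus with a pole function at each of its points. Then $X$ does not have the reflection property.
\end{theorem}

We assume that $X$ has the reflection property and derive a contradiction.

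\subsection{The differential of a dual measure}

Let $x\in\Omega$, and let $\phi$ be a pole function at $x$. If $h_0-h_0(x)$ vanishes to order $n$ at $x$, then $(h_0-h_0(x))\phi^{n-1}\in A$ has a simple zero there. So $c$ is positive on the nonzero vectors at points of $\Omega$.

Fix $p=(x,v)$ with $x\in\Omega$ and $c(p)=1$, and let $k\in\mathcal K_p$. A meromorphic function $\Phi$ that is bounded outside a compact set extends continuously to $X^*\setminus X$, where $k$ is supported. If $\Phi$ is regular at $x$, put
$$\Lambda(\Phi)=\int\Phi\,dk-d\Phi_x(v).$$
The functional $\Lambda$ vanishes on $A$. For $z\in\Omega\setminus\{x\}$ and a pole function $\phi$ at $z$, define
$$\kappa_z=\Lambda(\phi)\,d(1/\phi)_z\in T_z^*X.$$
Any other pole function at $z$ is a multiple of $\phi$ plus an element of $A$. So $\kappa_z$ does not depend on the choice of $\phi$. On a bordered surface, $\kappa$ is the classical Garabedian differential up to a constant factor.

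\begin{lemma}\label{lem:kappa}
The form $\kappa$ is holomorphic on $\Omega\setminus\{x\}$ and has a double pole at $x$. For $z\ne x$, the value $\kappa_z$ depends continuously on $(p,k,z)$, with the weak-$*$ topology on $k$.
\end{lemma}

\begin{proof}
Let $\phi$ be a pole function at $z_0\in\Omega$. Then $\zeta=1/\phi$ is a coordinate near $z_0$. Since $\phi$ is bounded outside every neighborhood of $z_0$, for small $s$ the function $\phi_s=\phi/(1-s\phi)=1/(\zeta-s)$ is a pole function at the point $\zeta=s$. Hence $\kappa=K(\zeta)\,d\zeta$, where
\begin{equation}\label{eq:K}
K(s)=\int\phi_s\,dk-(d\phi_s)_x(v).
\end{equation}
The first term is holomorphic in $s$ and continuous in $(s,k)$. The second is holomorphic in $s$ and continuous in $(s,p)$ as long as the pole of $\phi_s$ is not $x$. For $z_0=x$ it contributes $d\zeta_x(v)/s^2$.
\end{proof}

\begin{lemma}\label{lem:nozero}
The form $\kappa$ has no zeros in $\Omega\setminus\{x\}$.
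\end{lemma}

\begin{proof}
Write $k=\bar g\rho$, where $g$ is extremal for $p$, and use the notation of Section \ref{sec:hardy} with $x_0=x$. Suppose that $\kappa$ vanishes at $z$. The order $n\geq1$ of this zero is finite, since $\Omega$ is connected and $\kappa$ has a pole. Choose a pole function $\phi$ at $z$ with $\phi(x)=0$. By (\ref{eq:K}), $K(s)=\sum_{j\ge0}\Lambda(\phi^{j+1})s^j$ for small $s$. So
$$\Lambda(\phi)=\dots=\Lambda(\phi^n)=0,\qquad\Lambda(\phi^{n+1})\ne0.$$

Let $h\in A_0$ and $1\le j\le n$. The function $\phi^jh$ is the sum of an element of $A$ and a polynomial in $\phi$ of degree at most $j$. So $\Lambda(\phi^jh)=0$. Since $\phi^jh$ vanishes at $x$ to order at least two, this says that
\begin{equation}\label{eq:orth}
B(\phi^j,h)=0\qquad(h\in A_0,\ 1\le j\le n).
\end{equation}

We have $(g-g(z))\phi\in A\subset N$. On the support of $\rho$, the series
$$\frac1{g-g(z)}=\sum_{j\ge0}g(z)^j\,\bar g^{\,j+1}$$
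converges uniformly. Hence $\phi\in N$, by Theorem \ref{te:invariance}. By (i) and the case $j=1$ of (\ref{eq:orth}), $\phi\in M$. The case $j=n$ then gives $B(\phi^n,\phi)=0$. But $B(\phi^n,\phi)=\Lambda(\phi^{n+1})\ne0$.
\end{proof}

\subsection{Winding numbers}

\begin{proof}[Proof of Theorem \ref{te:handle}]
Since $\Omega$ has positive genus, it contains smooth simple closed curves $\alpha$ and $\beta$ that meet transversally in exactly one point. Let $V\subset\Omega$ be a thin closed annulus around $\beta$ that $\alpha$ crosses once. Orient its boundary curves $\beta_+$ and $\beta_-$ parallel to $\beta$, and fix a nonvanishing vector field $\tau$ on $V$.

For $x\in\alpha$, let $p(x)$ be the positive tangent vector to $\alpha$ with $c(p(x))=1$. The set of pairs $(x,k)$ with $x\in\alpha$ and $k\in\mathcal K_{p(x)}$ is compact, and its fibers over $\alpha$ are nonempty and convex.

For $x\notin\beta_+$, let $n_+(x,k)$ be the winding number around $0$ of the function $\kappa(\tau)$ along $\beta_+$. By Lemmas \ref{lem:kappa} and \ref{lem:nozero}, it is well defined and locally constant. By convexity it does not depend on $k$, and by compactness it is then a locally constant function of $x$. The arc $\alpha\setminus\beta_+$ is connected, so $n_+$ is constant. The same holds for the winding number $n_-$ along $\beta_-$.

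The form $\kappa$ has no zeros, and its only pole is a double pole at $x$. Therefore $n_+-n_-=0$ when $x\notin V$, and $n_+-n_-=\pm2$ when $x$ is interior to $V$. Both cases occur on $\alpha$, which is a contradiction.
\end{proof}

\begin{theorem}\label{te:genus2}
A Riemann surface of finite positive genus with a nonconstant bounded holomorphic function does not have the reflection property.
\end{theorem}

\begin{proof}
A surface $X$ of finite genus is a domain in a compact Riemann surface \cite{Bo}. Let $\Omega=\{dh_0\neq0\}$. It is the complement of a discrete set in $X$, so it is a domain of positive genus. For $z\in\Omega$, the Riemann--Roch theorem gives a meromorphic function $\Phi$ on the compact surface whose only pole is $z$, of some order $n\geq1$. Then $\Phi\cdot(h_0-h_0(z))^{n-1}$ is a pole function at $z$. So Theorem \ref{te:handle} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{te:genus}]
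By Koebe's theorem, a surface of genus zero is a domain in $\hC$, and Theorem \ref{te:plane} applies. For positive genus, combine Theorems \ref{te:reflection} and \ref{te:genus2}.
\end{proof}

\section{Proof of the Classification Theorem}\label{sec:proof}

\subsection{Reduction to a Riemann surface}

The following lemma adapts a construction of Royden \cite{Ro}.

\begin{lemma}\label{lem:royden}
Suppose that $A$ contains a nonconstant function $h_0$, and that $dh\wedge dh_0\equiv0$ for all $h\in A$. Then there is a holomorphic map $q$ of $X$ onto a Riemann surface $U$ such that $A=\{h\circ q:h\in H^\infty(U)\}$. If $\pi_1(X)$ is finitely generated, $U$ can be chosen of finite genus.
\end{lemma}

\begin{proof}
We first factor locally. Let $x\in X$. Choose a holomorphic disk $\iota$ in $X$ with $\iota(0)=x$ and $h_0(\iota(t))=h_0(x)+t^n$ for some $n\geq1$. We shall use the following remark.

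$(*)$ {\it If $\phi$ is holomorphic on a connected neighborhood of $x$, $d\phi\wedge dh_0=0$, and $\phi\circ\iota=0$ near $0$, then $\phi=0$.}

\noindent Indeed, near a point $\iota(t)$ with small $t\ne0$, the function $\phi$ is a function of $h_0$. It vanishes for an open set of values of $h_0$.

Let $d$ be the order of the group of $n$-th roots of unity $\omega$ such that $h(\iota(\omega t))\equiv h(\iota(t))$ for all $h\in A$. Then $h(\iota(t))=H_h(t^d)$ with $H_h$ holomorphic, and $H_{h_0}(s)=h_0(x)+s^{n/d}$. For each $(n/d)$-th root of unity $\omega\ne1$, the functions $h$ with $H_h(\omega s)\equiv H_h(s)$ form a proper subspace of $A$. Choose $h_1$ outside these finitely many subspaces. Then $(H_{h_0},H_{h_1})$ is injective on a small disk $D$, and parametrizes an irreducible germ of a curve in $\C^2$.

Apply $(*)$ to a defining function of this curve composed with $(h_0,h_1)$. It shows that $(h_0,h_1)$ maps a connected neighborhood $V$ of $x$ into the curve. This map is nonconstant, so it lifts to a holomorphic map $s:V\to D$ into the normalization, with $s(\iota(t))=t^d$. Applying $(*)$ again, we get $h=H_h\circ s$ on $V$ for every $h\in A$.

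Next we glue the disks $D$ obtained from the different points $x$. Identify $t\in D$ with $t'\in D'$ if some local biholomorphism $\psi$ satisfies $\psi(t)=t'$ and $H'_h\circ\psi=H_h$ for all $h$. By injectivity, $\psi$ is unique and distinct points of one disk are not identified.

Suppose that $t_j\to t$ in $D$ and $t_j'\to t'$ in $D'$, with $t_j\ne t$ and $H_h(t_j)=H'_h(t'_j)$ for all $h$. We claim that $t$ and $t'$ are identified. Take a finite family of functions in $A$ that contains the injective pairs of both disks. It gives injective parametrizations of two irreducible germs of curves, whose common points accumulate at the center. So the germs coincide, and the parametrizations differ by a local biholomorphism $\psi$. By uniqueness, $\psi$ does not depend on the family. This proves the claim.

The claim shows that the glued space is Hausdorff. Since the local maps $s$ are open, it also shows that they agree on overlaps. They define $q$, and we let $U=q(X)$. The functions $H_h$ glue to a function on $U$ whose composition with $q$ is $h$.

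Finally, $q$ lifts to the covering surface of $U$ that corresponds to the subgroup $q_*\pi_1(X)$. If this group is finitely generated, the covering surface has finite genus. We replace $q$ by its lift, and $U$ by the image of the lift.
\end{proof}

\subsection{End of the proof}

By Section \ref{sec:finite}, it remains to prove $(2)\Rightarrow(3)$. Assume (2), and assume that $X$ has a nonconstant bounded holomorphic function. By Theorem \ref{te:reflection}, $X$ has the reflection property. By Theorem \ref{te:rank2} and Lemma \ref{lem:royden}, all bounded holomorphic functions on $X$ factor through a holomorphic map $q$ onto a Riemann surface $U$ of finite genus.

The surface $U$ also has the reflection property. Indeed, given $g$ and $y$ on $U$, we apply the property to $g\circ q$ and $y\circ q$. The resulting functions $a$ and $b$ are bounded, so they descend to $U$, and so do the inequalities (\ref{eq:R1}) and (\ref{eq:R2}).

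By Theorem \ref{te:genus2}, $U$ has genus zero. It is not compact, so by Koebe's theorem it is a domain in $\C$. This proves (3), with $\pi=q$. \qed

\end{document}
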